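# Total pion-proton cross-section from leading neutrons without the pion flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** Total pion-proton cross-sections in the TeV region have so far been obtained by dividing the LHCf neutron spectra by a calculated, absorbed pion flux. We show that this flux can be eliminated in the eikonal description of pion exchange. The observable is the ratio of the forward rate of $pp\to n\pi^+p$ to the rate of inelastic events with the same neutron. It gives a lower limit on the cross-section with no model of the vertex. For zero-degree neutrons and Gaussian profiles we also derive an upper limit in closed form, valid for a whole class of form factors and short-range absorption factors. At the three LHCf points, 2.3–3.5 TeV, the two limits leave an uncertainty of ±9%, ±9% and ±11%. The method needs a proton in coincidence with the neutron, so no new central values are given.

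## Introduction

Leading neutrons at the LHC tag collisions of a virtual pion with a proton [1]. From the 7 TeV spectra of LHCf [2], Ryutin [3] obtained $\sigma_{\pi p}=33\pm13$, $40\pm8$ and $65\pm15$ mb at 2.3, 3.0 and 3.5 TeV. The procedure is
$$\sigma_{\pi p}(\xi s)=\frac{d\sigma/d\xi}{\tilde S(s,\xi)},\tag{1}$$
where $x=1-\xi$ is the momentum fraction of the neutron and $\tilde S$ is the pion flux corrected for absorption.

The most complete analysis known to us is that of Khoze, Martin and Ryskin [4]. They find $37.5\pm12.2$, $45.0\pm7.7$ and $67.9\pm7.7$ mb, with experimental errors only. Their survival factor is 0.32–0.44. The result moves by 8–20% with the form factor, by 6–12% with the eikonal model and by 10–20% with the enhanced diagrams. These numbers compare particular models and do not bound the error. Other authors argue for additional absorption of colour-octet states [5].

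The 13 TeV spectra [6] would need the same factor $\tilde S$. The Chew–Low extrapolation [7] avoids it, but leaves the physical region.

Here we replace (1) by a ratio of two rates in the physical region. The idea comes from the luminosity-independent measurement of $\sigma_{pp}$ [8], with the pion flux in the role of the luminosity. Elastic $\pi^+p$ scattering with a neutron tag was proposed in [9], where the rate is again divided by a model flux. If the flux factorizes, its cancellation follows at once from the formulas of [9] and the optical theorem.

In general it does not factorize. Absorption depends on the impact parameter of the $\pi p$ collision [4], and the exclusive channel contains nucleon terms of the Drell–Hiida–Deck type [10]. Our result is a pair of inequalities, (8) and (11), which control these effects without a calculation of the flux.

We first describe the method, then derive the upper limit, and finally evaluate both limits in the LHCf kinematics.

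## Single pion exchange and a method to eliminate the flux

We treat the $n\pi^+$ component of the fast proton as frozen during the collision, as in the Glauber theory of stripping [11]. The pion passes the target at impact parameter $\mathbf b$ and the neutron at $\mathbf b+\mathbf r$.

The source amplitude $\psi(\mathbf r)$ is a vector in spin space. It contains the coupling, the form factor, the Regge factor and all absorption that depends on $r$ only. We assume that the same $\psi$ feeds elastic and inelastic pion scattering.

Let $\Gamma(b)$, with $0\le\Gamma\le1$, be the $\pi p$ profile at the energy $M=\sqrt{\xi s}$. Real parts of forward amplitudes are neglected. With $P=\Gamma(2-\Gamma)$,
$$\sigma\equiv\sigma_{\pi p}=2\int\Gamma\,d^2b,\qquad \sigma_{el}=\int\Gamma^2d^2b,\qquad \sigma_{in}=\int P\,d^2b .$$

Let $S$ and $S_p$ be the elastic $S$-matrices of the neutron and of the incoming proton. For a neutron with transverse momentum $\mathbf q$, define
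$$\Phi(\mathbf q,\mathbf b)=\int d^2r\,e^{-i\mathbf q\mathbf r}\,\psi(\mathbf r)\,S(\mathbf b+\mathbf r).\tag{2}$$
The rate of events in which the pion interacts inelastically is
$$N_{in}\equiv\frac{d\sigma_{in}(pp\to nX)}{d\xi\,d^2q}=\frac1{4\pi^2}\int d^2b\,P(b)\,|\Phi|^2 .\tag{3}$$
This has the structure of Eqs. (14) and (15) of [4].

For $pp\to n\pi^+p$ with momentum transfer $t_p=-\Delta^2$ to the target, we have $d\sigma/d\xi\,d^2q\,dt_p=|T|^2/16\pi^3$, where
$$T=\int d^2b\,d^2r\,e^{-i\mathbf q\mathbf r-i\boldsymbol\Delta\mathbf b}\,\psi(\mathbf r)\left[S_p(\mathbf b+x\mathbf r)-(1-\Gamma(b))\,S(\mathbf b+\mathbf r)\right].\tag{4}$$
This contains the three Deck terms and the double scattering of the pion and the neutron.

At $\Delta=0$ the $\mathbf b$ integral of $S_p-S$ does not depend on $\mathbf r$. The familiar cancellation of the two nucleon terms then gives
$$T=T_\pi-\frac\delta2\,\tilde\psi(\mathbf q),\qquad T_\pi=\int d^2b\,\Gamma\,\Phi,\qquad \delta=\sigma_{pp}(s)-\sigma_{np}(xs).\tag{5}$$
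Here $\tilde\psi$ is the Fourier transform of $\psi$. The difference $\delta$ is 1–2.5 mb and is fixed by the measured growth of the nucleon cross-section.

Let $N_{el}$ be the exclusive rate $d\sigma/d\xi\,d^2q\,dt_p$, extrapolated to $t_p=0$ from outside the Coulomb region. Our observable is
$$\Sigma=16\pi\,\frac{N_{el}}{N_{in}}=\frac{4|T|^2}{\int d^2b\,P|\Phi|^2}.\tag{6}$$

In the absorption schemes of [3,5] the function $\Phi$ does not depend on $\mathbf b$. Apart from $\delta$, one then has $\Sigma=\sigma^2/\sigma_{in}$ exactly, and the whole factor $\tilde S$ drops out.

For general $\Phi$, put $\Lambda=\int d^2b\,\Gamma/(2-\Gamma)$. Expanding the square verifies the identity
$$\int d^2b\,P|\Phi|^2=\frac{|T_\pi|^2}{\Lambda}+\int d^2b\,P\left|\Phi-\frac{T_\pi}{\Lambda(2-\Gamma)}\right|^2 .\tag{7}$$

Let $\langle\cdot\rangle$ denote the average over $\mathbf b$ with weight $\Gamma$. By (5), $|T|\le|T_\pi|$ whenever
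$$\mathrm{Re}\,\tilde\psi^*\langle\Phi\rangle\ge\frac{\delta}{2\sigma}|\tilde\psi|^2 .$$
This only requires that about 2% of the amplitude survive the neutron's rescattering. Under this condition,
$$\Sigma\le4\Lambda\le\sigma+2\sigma_{el}.\tag{8}$$

Inequality (8) holds for any vertex, spin structure and neutron profile. It also holds for rates integrated over any common acceptance in $\mathbf q$. A background in the inelastic sample can only lower $\Sigma$, so it does not spoil (8).

For a Gaussian cone with slope $B_\pi$,
$$\Gamma=4\chi\,e^{-b^2/2B_\pi},\qquad \chi=\frac{\sigma_{el}}{\sigma}=\frac{\sigma}{16\pi B_\pi},\qquad 4\Lambda=-8\pi B_\pi\ln(1-2\chi).$$
Then (8) becomes the lower limit
$$\sigma\ge8\pi B_\pi\left(1-e^{-\Sigma/8\pi B_\pi}\right).\tag{9}$$
Little is lost here: at $\chi=0.2$, the quantity $4\Lambda$ exceeds $\sigma^2/\sigma_{in}$ by 2%.

## Absorptive corrections and the upper limit

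### Class of sources

We now take $q=0$, the Gaussian $\Gamma$ above, and
$$S(b)=1-\gamma e^{-b^2/2B},\qquad 0\le\gamma\le1,\qquad \tfrac12\le a\equiv B_\pi/B\le1 .$$
With $\epsilon^2=\xi^2m_p^2+xm_\pi^2$, the non-flip and flip components of the source are
$$\psi\propto\Big(\xi m_pK_0(\epsilon r)\,w_0(r),\ \ i\epsilon K_1(\epsilon r)\,w_1(r)\,\hat{\mathbf r}\Big).\tag{10}$$
The bare pion pole has $w_0=w_1=1$. We allow **any non-negative, non-decreasing $w_0$** for which (2) converges, and **any $w_1$ with $|w_1|\le w_0$**.

This class contains the exponential, Regge, monopole and dipole form factors. Each is a positive mixture of Gaussians in $q$, so it smears the pole over rings with positive weights. For a ring of radius $r'$, the addition theorem for $K_0$ gives $w_0=w_1=I_0(\epsilon r')$ at $r>r'$. At $r<r'$ it gives
$$w_0=K_0(\epsilon r')\frac{I_0(\epsilon r)}{K_0(\epsilon r)},\qquad w_1=-K_0(\epsilon r')\frac{I_1(\epsilon r)}{K_1(\epsilon r)},$$
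and both conditions hold.

The class is also closed under multiplication by $e^{-\Omega(r)/2}$ for any decreasing opacity $\Omega$. It therefore includes the enhanced and $\pi N$ screening factors of [4] at arbitrary strength.

The inclusive rate varies without limit in this class. For example, a hard core $w_0=w_1=\Theta(r-r_0)$ multiplies $|\tilde\psi(0)|^2$ by $[\epsilon r_0K_1(\epsilon r_0)]^2$. This is about $1/3$ for $r_0=1$ fm and $\xi=0.18$, and it tends to zero as $r_0$ grows.

### Result

Introduce
$$c=\frac\gamma{1+a},\qquad\lambda=\frac a{1+a},\qquad\zeta_1=\frac{B\epsilon^2}2,\qquad\zeta_2=(1+2a)\zeta_1,\qquad z=(1+a)\zeta_1,$$
$$h(z)=ze^zE_1(z),\qquad J(z)=2z\,[1-h(z)],\qquad \bar A=1-c\,h(z),$$
where $E_1$ is the exponential integral. Let $\bar A_2$ be $\bar A$ with $a$ replaced by $a/2$, and put $\theta=(\bar A_2/\bar A)^2$.

For every source (10), and for $0\le\delta<\bar A\sigma$,
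$$\boxed{\ \frac{(\sigma-\delta/\bar A)^2}{\sigma\,(1+v_0+v_1-\theta\chi)}\ \le\ \Sigma\ \le\ 4\Lambda\left(1-\frac\delta\sigma\right)^2\ }\tag{11}$$
where
$$v_0=\frac{c^2}{\bar A^2}\left[\lambda^2\max\Big\{\frac{J(z)}2,\,e^{-2}\Big\}^2+\frac{\lambda^4h(2z)^2}{1-\lambda^2}\right],\tag{12}$$
$$v_1=\frac{a\gamma^2\,(\kappa_1+\kappa_2)^2}{8B(1+2a)^2\xi^2m_p^2},\qquad \kappa_j=\frac{J(\zeta_j)+D(y_1)}{\bar A}.\tag{13}$$

The term $D$ is a small correction. With $Y(y)=yK_1(y)/K_0(y)$, it is
$$D(y)=[Y(y)-2]\,[1-yK_1(y)]+y^2K_0(y),$$
and $y_1$ is any point for which
$$\frac{Y(y_1)\,e^{-y_1^2/4\zeta_j}}{1-c\,e^{-y_1^2/4z}}\ge\kappa_j,\qquad j=1,2.\tag{14}$$

Both sides of (11) increase with $\sigma$. A measured $\Sigma$ therefore confines $\sigma$ to an interval that does not depend on $w_0$ or $w_1$.

### Derivation

**Reduction.** Put $y=\epsilon r$ and $d\mu_0=yK_0(y)\,dy$, which has unit mass. Normalize $\psi$ so that $d\mu=w_0\,d\mu_0$ also has unit mass. Angular integration in (2) gives, for the non-flip and flip parts,
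$$\Phi_0(b)=\int d\mu\left[1-\gamma e^{-(b^2+r^2)/2B}I_0(br/B)\right],$$
$$|\Phi_1(b)|\le\int d\mu\,\frac{Y(y)}{\xi m_pr}\,g_r(b),\qquad g_r(b)=\gamma e^{-(b^2+r^2)/2B}I_1(br/B).\tag{15}$$

The vector $\Phi_1$ points along $\mathbf b$, so it does not contribute to $T$. Hence $2T=\sigma\langle\Phi_0\rangle-\delta$.

Let $\langle\cdot\rangle_2$ be the average with weight $\Gamma^2$. It is obtained from $\langle\cdot\rangle$ by replacing $a$ with $a/2$. Since $P=2\Gamma-\Gamma^2$,
$$\int d^2b\,P|\Phi|^2\le\sigma\left[\langle\Phi_0\rangle^2+\mathrm{Var}\,\Phi_0+\langle|\Phi_1|^2\rangle-\chi\langle\Phi_0\rangle_2^2\right].\tag{16}$$

It is enough to prove
$$\bar A\le\langle\Phi_0\rangle\le1,\qquad\langle\Phi_0\rangle_2\ge\sqrt\theta\,\langle\Phi_0\rangle,$$
$$\mathrm{Var}\,\Phi_0\le v_0\langle\Phi_0\rangle^2,\qquad\langle|\Phi_1|^2\rangle\le v_1\langle\Phi_0\rangle^2.\tag{17}$$
The left side of (11) then follows from (16). The right side follows from (7) and $\langle\Phi_0\rangle\le1$.

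**A comparison rule.** Suppose that $G\ge0$ below some point $y_c$, that $G\le0$ above it, and that $\int G\,d\mu_0\le0$. Because $w_0$ is non-decreasing,
$$\int G\,d\mu\le w_0(y_c)\int G\,d\mu_0\le0.\tag{18}$$

We also need three integrals. With $H=e^{-y^2/4\zeta}$,
$$\int H\,d\mu_0=h(\zeta),\qquad\int\Big(1-\frac{y^2}{4\zeta}\Big)H\,d\mu_0=\frac{J(\zeta)}2,\qquad\int YH\,d\mu_0=J(\zeta).$$
The first follows from the Fourier transform of $K_0$. The second follows by differentiation in $\zeta$, and the third by parts.

**The mean values.** We have $\langle\Phi_0\rangle=\int A\,d\mu$, where
$$A(y)=1-ce^{-u},\qquad u=y^2/4z .$$
The function $A$ increases and is at most one. Rule (18) with $G=\bar A-A$ gives the first statement of (17).

Let $A_2=1-c_2e^{-u_2}$ be the same function with $a$ replaced by $a/2$. Then $u_2\ge u$, and
$$A-A_2=e^{-u_2}\left(c_2-ce^{u_2-u}\right).$$
This difference decreases while it is positive and stays negative afterwards. Also $\theta\le1$, because $h(z)/z$ decreases. Thus
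$$G=(A-A_2)-(1-\sqrt\theta)A$$
changes sign once and has zero $\mu_0$ integral. Rule (18) gives the second statement.

**The non-flip variance.** The Laguerre polynomials $L_k(b^2/2B_\pi)$ are orthonormal for $\langle\cdot\rangle$. Their generating function gives
$$\sum_kt^k\left\langle L_k\,\gamma e^{-(\mathbf b+\mathbf r)^2/2B}\right\rangle=\frac{c}{1-\lambda t}\,e^{-u/(1-\lambda t)}=ce^{-u}\sum_k(\lambda t)^kL_k(u).$$
By Parseval's identity,
$$\mathrm{Var}\,\Phi_0=c^2\sum_{k\ge1}\lambda^{2k}\alpha_k^2,\qquad\alpha_k=\int L_k(u)e^{-u}\,d\mu .\tag{19}$$

The function $L_1e^{-u}=(1-u)e^{-u}$ decreases while it is positive, and its minimum is $-e^{-2}$. Hence (18) gives $-e^{-2}\le\alpha_1\le J(z)/2$.

For $k\ge2$ we use $|L_k(u)|\le e^{u/2}$ [12]. Rule (18) then gives $|\alpha_k|\le h(2z)$. Summing the series and using $\langle\Phi_0\rangle\ge\bar A$ yields the third statement, with $v_0$ as in (12).

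**The flip amplitude.** Weber's second exponential integral [12] gives
$$\langle g_r^2\rangle=\frac{\gamma^2}{1+2a}\,e^{-r^2/B+X}I_1(X),\qquad X=\frac{ar^2}{(1+2a)B}.$$
Comparison of power series shows that $I_1(X)\le(X/2)\cosh^2(X/2)$. Minkowski's inequality applied to (15) therefore gives
$$\langle|\Phi_1|^2\rangle^{1/2}\le\frac{\gamma\sqrt{a/2B}}{2(1+2a)\,\xi m_p}\int(f_1+f_2)\,d\mu,\qquad f_j=Ye^{-y^2/4\zeta_j}.\tag{20}$$
It remains to show that $\int f_j\,d\mu\le\kappa_j\int A\,d\mu$.

We first prove that $f_j/A$ is log-concave. The derivative
$$(\ln Y)'=\frac{K_1}{K_0}-\frac{K_0}{K_1}$$
is positive, and it decreases because $K_0$ is log-convex. For the other factor, put $p=ce^{-u}$. Then
$$\Big(\ln\frac{e^{-y^2/4\zeta_j}}{A}\Big)''=-\frac1{2\zeta_j}+\frac1{2z}\,\frac{p\,(2u-1+p)}{(1-p)^2}.$$
Our range of $a$ gives $p\le c\le2/3$ and $z/\zeta_j\ge2/3$. From $u\le\ln(2/3p)\le\ln2-1+1/(3p)$ we obtain
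$$p(2u-1+p)\le\tfrac23-(3-2\ln2)\,p+p^2\le\tfrac23(1-p)^2 .$$
The second derivative is therefore non-positive.

It follows that the set where $f_j\ge\kappa_jA$ is an interval $[y_-,y_+]$. By (14), it contains $y_1$.

Define $\hat f_j=\kappa_jA$ for $y<y_-$, and $\hat f_j=f_j$ elsewhere. For $y<y_-$,
$$\kappa_jA(y)\le\kappa_jA(y_-)=f_j(y_-)\le Y(y_1)\,e^{-y^2/4\zeta_j},$$
so that $0\le\hat f_j-f_j\le Y(y_1)-Y(y)$ there. Direct integration gives
$$\int_0^{y_1}[Y(y_1)-Y]\,d\mu_0=D(y_1).$$
Thus $\int\hat f_j\,d\mu_0\le J(\zeta_j)+D(y_1)=\kappa_j\bar A$.

Rule (18) now applies to $G=\hat f_j-\kappa_jA$. Together with (20), it gives the last statement of (17) and completes the derivation of (11).

### Absorption in the inelastic channel only

Colour-octet absorption [5] might act on inelastic events alone. Suppose that it multiplies their source by an arbitrary function of $r$ between 0 and 1. This can only reduce $\Phi_0$ in (3), and the estimate (15) for $\Phi_1$ still holds. The left side of (11), and hence the upper limit on $\sigma$, remains valid.

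## LHCf kinematics and limits on the pion-proton cross-section in the TeV region

At 7 TeV the TOTEM data [8] correspond to $B\simeq20$ GeV$^{-2}$ and $\gamma=\sigma_{pp}/4\pi B\simeq1$. The growth of $\sigma_{pp}$ between 2.76 and 13 TeV gives $\delta\simeq8.4\ln(1/x)$ mb. We take $B_\pi=16$ GeV$^{-2}$ and vary it below.

Table 1 lists the quantities in (11) at the three values of $\xi$ used in [3]. They follow from tabulated values of $E_1$, $K_0$ and $K_1$.

**Table 1.** Constants in (11), and the resulting interval for an illustrative value $\Sigma=60$ mb.

| $\xi$ | 0.107 | 0.179 | 0.25 |
|---|---|---|---|
| $M$, TeV | 2.29 | 2.96 | 3.50 |
| $\epsilon^2$, GeV$^2$ | 0.0275 | 0.0442 | 0.0696 |
| $\delta$, mb | 1.0 | 1.7 | 2.4 |
| $\bar A$ | 0.745 | 0.693 | 0.645 |
| $\theta$ | 0.898 | 0.854 | 0.802 |
| $J(\zeta_1)$; $J(\zeta_2)$ | 0.356; 0.670 | 0.497; 0.867 | 0.660; 1.066 |
| $y_1$; $D(y_1)$ | 0.2; 0.005 | 0.3; 0.013 | 0.5; 0.041 |
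| (14) for $j=1$ | 1.15 > 0.49 | 1.38 > 0.73 | 1.74 > 1.09 |
| (14) for $j=2$ | 1.18 > 0.91 | 1.42 > 1.27 | 1.84 > 1.72 |
| $v_0$; $v_1$ | 0.017; 0.142 | 0.031; 0.105 | 0.051; 0.106 |
| $\sigma$, mb | 51.4–61.7 | 52.5–62.7 | 53.6–66.5 |
| half-width | 9% | 9% | 11% |

The limits are close to the best possible in this class. For the bare pole, $|\Phi_1|=|\nabla\Phi_0|/\xi m_p$, and (19) extends to
$$\langle|\Phi|^2\rangle=\bar A^2+c^2\sum_{k\ge1}\lambda^{2k}\alpha_k^2\left(1+\frac{2k}{B_\pi\xi^2m_p^2}\right).$$
In this case $\alpha_k=(z/k!)\int_0^\infty t^ke^{-t}\,dt/(t+z)$, so $\alpha_0=h(z)$ and $\alpha_{k+1}=z(1-\alpha_k)/(k+1)$.

At $\xi=0.179$ and $\Sigma=60$ mb, the bare pole gives $\sigma=60.3$ mb. A very large hard core gives $\Phi\to\text{const}$ and $\sigma=53.2$ mb. No limits valid for the whole class can therefore be narrower than 53.2–60.3 mb, compared with our 52.5–62.7 mb.

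Several consequences follow.

- **The slope is needed only roughly.** At $\xi=0.179$, taking $B_\pi=14$ or $18$ GeV$^{-2}$ changes the interval to 51.2–61.3 or 53.6–63.8 mb.

- **The standard extrapolations can be separated.** Near 3 TeV the Donnachie–Landshoff and COMPETE fits give 49.6 and 69.4 mb, and the analysis of [4] could not decide between them. By (11), they imply $44<\Sigma<56$ mb and $68<\Sigma<88$ mb respectively, for every source (10).

- **Common experimental factors cancel.** These include the luminosity and the neutron efficiency. If both samples have the same energy response, the measured ratio is the average of $\Sigma(\xi)$ with weight $N_{in}$. An error in the energy scale then only changes the range of $\xi$ that is averaged.

- **The rate is sufficient.** LHCf finds about 70 μb for $\eta>10.76$ and neutron energies of 2.75–3 TeV [2]. With the pion fraction 0.88 of [4] and $\chi\simeq0.2$, we estimate 12 μb of exclusive events. This is about 8000 events, before acceptance, in the 0.68 nb$^{-1}$ used in [2].

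- **The forward point lies below the resonances.** At $q=\Delta=0$, the $n\pi^+$ mass squared is $m_n^2/x+m_\pi^2/\xi$. The mass is 1.08–1.12 GeV in the three bins.

## Conclusions

The total pion-proton cross-section at TeV energies can be extracted without calculating the absorbed pion flux. The ratio (6) gives the general limit (8) and, for zero-degree neutrons, the two-sided limits (11). The vertex and the short-range absorption, which were treated in [3,4] by choosing and comparing models, then contribute at most about ±9–11% at the LHCf points. This holds for all sources (10) at once.

This figure is not a total error. The limits (11) assume single-channel eikonal scattering, Gaussian profiles and a common source for the two channels. They do not include resonance tails or final-state $\pi n$ rescattering in the exclusive channel. Backgrounds from $\rho$ and $a_2$ exchange and other sources, 12–15% in [4], must still be subtracted before the upper limit is applied.

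We have not obtained new measured values of $\sigma_{\pi p}$, because we know of no published LHC data on $N_{el}$. The measurement requires the opposite proton at small $|t_p|$ in coincidence with the leading neutron, together with an identification of the exclusive final state. The same formulas apply to 13 TeV collisions, where the three values of $\xi$ correspond to pion-proton energies of 4.3–6.5 TeV.
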